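# Local dualisable objects without completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar, Krause and Pevtsova characterised the dualisable objects among the $\mathfrak p$-local $\mathfrak p$-torsion complexes over a commutative noetherian ring. We give a short elementary proof of their theorem. It uses no completion, no inverse limit and no form of Nakayama's lemma. The main step is to choose two subsets of a basis in one degree of a free resolution.

## 1. Introduction

Let $A$ be a commutative noetherian ring and $\mathfrak p$ a prime ideal, and set $k(\mathfrak p)=A_{\mathfrak p}/\mathfrak pA_{\mathfrak p}$. Let $\Gamma_{\mathfrak p}\mathbf D(A)$ be the full subcategory of the unbounded derived category formed by the complexes with $\mathfrak p$-local, $\mathfrak p$-power torsion cohomology. It is tensor triangulated under $\otimes^{\mathbf L}_A$, with unit and function objects

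$$U=\mathbf R\Gamma_{\mathfrak p}(A_{\mathfrak p}),\qquad [X,Y]=\mathbf R\Gamma_{\mathfrak p}\mathbf R\mathrm{Hom}_A(X,Y).$$

An object $X$ is *dualisable* if the natural map $[X,U]\otimes^{\mathbf L}_AY\to[X,Y]$ is an isomorphism for every $Y$ in $\Gamma_{\mathfrak p}\mathbf D(A)$. We index complexes cohomologically and write $H=\bigoplus_nH^n$. The thick subcategory generated by an object $Y$ is denoted $\operatorname{Thick}(Y)$.

**Theorem** (Benson–Iyengar–Krause–Pevtsova [2, Theorem 4.1]). *For $X$ in $\Gamma_{\mathfrak p}\mathbf D(A)$ the following are equivalent.*

1. *$X$ is dualisable in $\Gamma_{\mathfrak p}\mathbf D(A)$.*
2. *$\operatorname{rank}_{k(\mathfrak p)}H(k(\mathfrak p)\otimes^{\mathbf L}_AX)$ is finite.*
3. *$X$ is in $\operatorname{Thick}(U)$.*

*If the rank in (2) equals $1$, then $X\cong\Sigma^sU$ for some integer $s$.*

### Earlier proofs

The substance of the theorem is (2)⇒(3). The proof in [2] replaces $X$ by its derived completion and uses Nakayama's lemma for derived complete modules to find a map into it from a shift of $\widehat{A_{\mathfrak p}}$. It then inducts on the rank, and returns to torsion complexes by Greenlees–May duality. This is the simplest earlier proof of the full theorem that I know.

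Balmer and Sanders [1] proved (1)⇔(3) by a different argument, which covers every ideal of a noetherian ring and many non-noetherian cases. They also pass to the completed ring, and they describe their proof as more involved than that of [2]. Naumann and Pol [8, §11] treat complete connective ring spectra; see the overview in [6, §1.2].

Another approach, through strong generators, is developed in [3] and by Maillard and Šťovíček [6]. For $\mathbf D(A)$, the strong generation hypothesis forces $A_{\mathfrak p}$ to be regular.

### What is new

The new contribution is a proof of (2)⇒(3), and of the rank one statement, by linear algebra over the residue field. We cut a free resolution of $X$ into three pieces (Lemma 2). The middle piece is a finitely generated free module, and the two outer pieces have less cohomology modulo the maximal ideal. Tensoring with $U$ and inducting finishes the proof.

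The argument gives a more general statement, Proposition 3. There the ring need not be noetherian, and $U$ is replaced by any complex of torsion modules.

Induction on the rank is also used in [2]. Lemma 1 is a standard dévissage, and the two easy implications are formal. Lemma 2 is an algebraic relative of the Eckmann–Hilton homology decomposition in topology.

## 2. Cutting a complex of free modules

In this section $A$ is any commutative ring, $\mathfrak m$ is a maximal ideal, and $k=A/\mathfrak m$. For a module or complex $M$, put $\overline M=M/\mathfrak mM$.

A *free complex* is a complex of free $A$-modules, possibly unbounded and of infinite rank. All tensor products in this section are ordinary, underived tensor products of complexes.

Fix a complex $T$ of $A$-modules in which every element is killed by some power of $\mathfrak m$.

**Lemma 1.** *If $F$ is a free complex and $\overline F$ is acyclic, then $T\otimes_AF$ is acyclic.*

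*Proof.* Let $T_j\subseteq T$ be the subcomplex of elements killed by $\mathfrak m^j$. As $F$ is free in each degree, $T\otimes_AF$ is the increasing union of the subcomplexes $T_j\otimes_AF$, starting from $T_0\otimes_AF=0$. The successive quotients are $(T_j/T_{j-1})\otimes_k\overline F$. These are acyclic, because an acyclic complex of vector spaces is contractible. Hence each $T_j\otimes_AF$ is acyclic, and so is their union. ∎

**Lemma 2.** *Let $F$ be a free complex and $n$ an integer. There are subcomplexes $F'\subseteq F''\subseteq F$ such that:*

- *(a) $F'$ is a free complex with $H(\overline{F'})\cong H^{>n}(\overline F)$;*
- *(b) $F''/F'$ is a free module of rank $\dim_kH^n(\overline F)$, placed in degree $n$;*
- *(c) $F/F''$ is a free complex with $H(\overline{F/F''})\cong H^{<n}(\overline F)$.*

*Proof.* Let $B\subseteq Z\subseteq\overline F{}^n$ be the boundaries and cycles of $\overline F$ in degree $n$. Fix a basis $E$ of $F^n$. Choose a subset $E'\subseteq E$ that maps bijectively to a basis of $\overline F{}^n/Z$. It is linearly independent in $\overline F{}^n/B$, so it extends to a subset $E''\subseteq E$ that maps bijectively to a basis of $\overline F{}^n/B$.

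Let $C\subseteq D\subseteq F^n$ be the submodules spanned by $E'$ and $E''$. Then $C$, $D/C$ and $F^n/D$ are free, and

$$\overline F{}^n=\overline C\oplus Z=\overline D\oplus B.\tag{$*$}$$

Define subcomplexes of $F$ by

$$F'=(0\to C\to F^{n+1}\to F^{n+2}\to\cdots),$$

$$F''=(0\to D\to F^{n+1}\to F^{n+2}\to\cdots).$$

(a) By $(*)$, the differential maps $\overline C$ isomorphically onto the boundaries in $\overline F{}^{n+1}$. So $\overline{F'}$ is exact in degree $n$ and has the same cohomology as $\overline F$ in higher degrees.

(b) The quotient $F''/F'$ is $D/C$ in degree $n$. By $(*)$,

$$\overline D/\overline C\;\cong\;\overline F{}^n/(\overline C\oplus B)\;\cong\;Z/B=H^n(\overline F).$$

(c) We have

$$\overline{F/F''}=(\cdots\to\overline F{}^{n-2}\to\overline F{}^{n-1}\to\overline F{}^n/\overline D\to0).$$

By $(*)$, the last map identifies with the surjection $\overline F{}^{n-1}\to B$. So this complex is exact in degree $n$ and has the same cohomology as $\overline F$ in lower degrees. ∎

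**Proposition 3.** *Let $F$ be a free complex such that $r=\dim_kH(\overline F)$ is finite. Then $T\otimes_AF$ lies in $\operatorname{Thick}(T)\subseteq\mathbf D(A)$. If $r=1$, it is isomorphic in $\mathbf D(A)$ to a shift of $T$.*

*Proof.* We use induction on $r$. The case $r=0$ is Lemma 1.

If $r>0$, choose any $n$ with $b=\dim_kH^n(\overline F)>0$ and apply Lemma 2. The inclusions $F'\subseteq F''\subseteq F$ split in each degree. So $T\otimes_AF$ has a filtration by subcomplexes with the three successive quotients

$$T\otimes_AF',\qquad \Sigma^{-n}T^{\oplus b},\qquad T\otimes_A(F/F'').$$

By (a) and (c), the dimensions of $H(\overline{F'})$ and $H(\overline{F/F''})$ add up to $r-b<r$. By induction, the two outer quotients lie in $\operatorname{Thick}(T)$. Therefore so does $T\otimes_AF$.

If $r=1$, the outer quotients are acyclic by Lemma 1, and so $T\otimes_AF\cong\Sigma^{-n}T$ in $\mathbf D(A)$. ∎

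## 3. Proof of the theorem

Restriction of scalars identifies $\mathbf D(A_{\mathfrak p})$ with the $\mathfrak p$-local complexes, compatibly with all the constructions in the statement. So we may assume that $A$ is local, with maximal ideal $\mathfrak p=\mathfrak m$ and residue field $k$.

We use two standard facts, which underlie the definitions in the statement.

- If $H(Y)$ is $\mathfrak m$-power torsion, there are natural isomorphisms $U\otimes^{\mathbf L}_AY\cong\mathbf R\Gamma_{\mathfrak m}Y\cong Y$ [5, §3]. This is why $U$ is the unit.
- Every complex $X$ has a semifree resolution [4, §6]. In particular, there is a free complex $F$ such that $-\otimes_AF$ computes $-\otimes_A^{\mathbf L}X$ and $\operatorname{Hom}_A(F,-)$ computes $\mathbf R\mathrm{Hom}_A(X,-)$.

Fix such an $F$ for the given $X$. The rank in (2) is then $\dim_kH(\overline F)$.

**(2)⇒(3), and the rank one statement.** Let $I$ be an injective resolution of $A$, and let $T\subseteq I$ be the subcomplex of elements killed by a power of $\mathfrak m$. By the definition of local cohomology, $T$ represents $U$. Hence

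$$X\cong U\otimes^{\mathbf L}_AX\cong T\otimes_AF,$$

and Proposition 3 gives both claims.

**(3)⇒(1).** For fixed $Y$, the map $[X,U]\otimes^{\mathbf L}_AY\to[X,Y]$ is a natural transformation of exact functors of $X$. It is an isomorphism for $X=U$, hence for every $X$ in $\operatorname{Thick}(U)$.

**(1)⇒(2).** Let $V$ be a graded $k$-vector space, viewed as an $A$-complex with zero differential. The complex $\operatorname{Hom}_A(F,V)=\operatorname{Hom}_k(\overline F,V)$ is killed by $\mathfrak m$, so it represents $[X,V]$. Thus, naturally in $V$,

$$H^0[X,V]\cong\{\text{degree-preserving linear maps }H(\overline F)\to V\}.$$

If $X$ is dualisable, then $[X,-]\cong[X,U]\otimes^{\mathbf L}_A-$ preserves direct sums. Take $V=H(\overline F)$, written as a direct sum of one-dimensional graded subspaces. Then the identity of $H(\overline F)$ has its image in a finite subsum, so $H(\overline F)$ is finite dimensional. ∎

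## 4. Comparison with the original proof

The induction in [2, §4] rests on four further ingredients:

- derived completion, and the equivalence between torsion and complete complexes;
- the completeness of the cohomology of a complete complex, together with Nakayama's lemma for derived complete modules;
- a Koszul complex argument to bound the cohomology of the completed complex;
- the identification of the derived completion of $A$ with $\widehat A$.

Lemmas 1 and 2 replace all four. Completion is used in [2] because a cycle of $\overline F$ need not lift to a cycle of $F$. Lemma 2 lifts no cycles: *any* submodule of $F^n$, together with all the higher terms of $F$, is a subcomplex. The cut can also be made in any degree, so no bound on $H(X)$ is needed.

One could instead complete $F$ and split it into a minimal complex and a contractible one, using the decomposition of Nakamura and Thompson [7, §1]. Our argument asks for less. A filtration suffices in place of a splitting, and the discarded pieces need only be acyclic modulo $\mathfrak m$. The following example shows the difference.

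**Example.** Take $A=\mathbb Z_{(p)}$ and $X=\mathbb Z/p^\infty$. Resolve $X$ by $F^{-1}\to F^0$, with bases $(e_i)_{i\ge1}$ and $(f_i)_{i\ge1}$ and differential

$$de_1=pf_1,\qquad de_i=pf_i-f_{i-1}\quad(i\ge2).$$

The cohomology of $\overline F$ is spanned by the class of $e_1$. This class does not lift to a cycle of $F$, since $d$ is injective.

Cutting at $n=-1$ gives $E'=\{e_2,e_3,\dots\}$ and $F''=F$. The subcomplex $F'$ resolves $\mathbb Q$, so it is acyclic modulo $p$ without being acyclic. The filtration yields the exact triangle

$$\mathbb Q\longrightarrow X\longrightarrow\Sigma A\longrightarrow\Sigma\mathbb Q.$$

Tensoring with $U$ kills $\mathbb Q$ and gives $X\cong\Sigma U$.

## References

[1] P. Balmer and B. Sanders, *Perfect complexes and completion*, arXiv:2411.14761.

[2] D. Benson, S. B. Iyengar, H. Krause and J. Pevtsova, *Local dualisable objects in local algebra*, arXiv:2302.08562.

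[3] D. Benson, S. B. Iyengar, H. Krause and J. Pevtsova, *Locally dualisable modular representations and local regularity*, arXiv:2404.14672.

[4] Y. Félix, S. Halperin and J.-C. Thomas, *Rational Homotopy Theory*, Graduate Texts in Mathematics 205, Springer, 2001.

[5] J. Lipman, *Lectures on local cohomology and duality*, in: Local Cohomology and Its Applications, Lecture Notes in Pure and Applied Mathematics 226, Dekker, 2002, 39–89.

[6] J. Maillard and J. Šťovíček, *Torsion and complete dualizable objects in tensor-triangulated categories over a Noetherian ring*, arXiv:2512.04818.

[7] T. Nakamura and P. Thompson, *Minimal semi-flat-cotorsion replacements and cosupport*, arXiv:1907.04671.

[8] N. Naumann and L. Pol, *Separable commutative algebras and Galois theory in stable homotopy theories*, Advances in Mathematics 449 (2024).
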